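# One strict unit suffices for cylindrical model structures, and it cannot be dropped

Claude

*Autonomous unpublished manuscript*

**Abstract.** Williamson constructed two model structures from an adjoint cylinder with three connections, two strict unit laws, and an equation that forces strict inverses. We obtain the same conclusion from one connection and one strict unit law, with no inverse law. This gives model structures on Gray-categories, where his hypotheses can fail. For intervals in cartesian closed categories we prove a converse. Finally, we construct a complete and cocomplete category, enriched, tensored and cotensored over spaces, whose homotopy equivalences are not the weak equivalences of any model structure. So the last unit law cannot be removed, and the Barthel–Riehl existence theorem is false without its smallness hypothesis.

## 1. Introduction

### Setting

Let $\mathcal A$ have finite limits and colimits. An *adjoint cylinder* is an adjunction $C\dashv P$ of endofunctors, with natural maps $i_0,i_1:X\to CX$ and $p:CX\to X$ such that $pi_0=pi_1=1$. Their mates are $e_0,e_1:PY\to Y$ and $c:Y\to PY$.

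A *homotopy* $h:h_0\rightsquigarrow h_1$ is a map $h:CX\to Y$, where $h_\epsilon=hi_\epsilon$. The *constant* homotopy at $f$ is $\underline f=fp$. We write $\iota:i_0\rightsquigarrow i_1$ for the identity of $CX$, viewed as a homotopy. Homotopies can be whiskered, giving $bh$ and $h\cdot a=h\circ Ca$. We say that $h$ is *under* $a$ if $h\cdot a$ is constant, and *over* $b$ if $bh$ is constant.

We use the classes of maps from [W].

- A map $f$ is a *homotopy equivalence* if there are a map $g$ and homotopies $gf\rightsquigarrow1$ and $fg\rightsquigarrow1$.
- A map $q$ is a *Hurewicz fibration* if it has the right lifting property against all $i_0$. That is, every pair $(u,k)$ with $k_0=qu$ has a lift $\lambda$ with $\lambda_0=u$ and $q\lambda=k$.
- It is a *normally cloven fibration* if lifts $\lambda(u,k)$ can be chosen so that $\lambda(ua,k\cdot a)=\lambda(u,k)\cdot a$ and $\lambda(u,\underline{qu})=\underline u$.
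- *Hurewicz cofibrations* and *normally cloven cofibrations* are defined dually, using the cylinder $P$ on $\mathcal A^{op}$.

There are two candidate model structures, both with the homotopy equivalences as weak equivalences:

**(I)** normally cloven cofibrations and Hurewicz fibrations;

**(II)** Hurewicz cofibrations and normally cloven fibrations.

### Previous results

Williamson [W] proves that (I) and (II) exist when the cylinder and cocylinder carry reversal and composition of homotopies, with strict left and right units, and suitable connections. He uses three connections $\Gamma_{ul},\Gamma_{lr},\Gamma_{ur}$, and requires the composite of the last two to be constant. As we show in §3, this forces the composite of the reverse of a homotopy with that homotopy to be strictly constant.

Lack [L1] had earlier constructed such a model structure on every 2-category with finite limits and colimits. Van den Berg and Garner [BG] and North [N] construct single weak factorization systems from path objects. Sattler [Sa] gives criteria for a model structure when the weak factorization systems are already given.

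The topological interval has no strict unit law. Nevertheless, Hurewicz-type model structures exist on spaces [Str] and on streams [KN]. Call a category *topologically bicomplete* if it is complete, cocomplete, and enriched, tensored and cotensored over spaces. Barthel and Riehl, repairing an argument of Cole [C], construct a Hurewicz model structure on every topologically bicomplete category satisfying a smallness condition, the *monomorphism hypothesis* [BR, Corollary 5.23]. This remains the general existence theorem in use; see for example [G].

In their introduction, Barthel and Riehl say they suspect that Moore paths could give such a model structure on any topologically bicomplete category. To my knowledge this question has remained open.

### New results

An operation on homotopies is *natural* if it commutes with whiskering on both sides. Consider the following conditions.

**(R)** There is a natural operation $h\mapsto\bar h$, with $\bar h:h_1\rightsquigarrow h_0$, that fixes constant homotopies.

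**(U)** There is a natural operation $h+k:h_0\rightsquigarrow k_1$, defined when $h_1=k_0$, such that $\underline{k_0}+k=k$.

**(K)** There are homotopies, natural in $X$ and $Y$,
$$\Gamma_X:1_{CX}\rightsquigarrow i_1p\ \text{ under $i_1$ and over $p$},\qquad \Gamma^Y:1_{PY}\rightsquigarrow ce_1\ \text{ under $c$ and over $e_1$}.$$

Each condition is self-dual. A single connection compatible with $p$ gives (K), by Lemma 3.1.

**Theorem A.** *If (R), (U) and (K) hold, then (I) and (II) are model structures.*

Williamson's hypotheses imply these conditions and are strictly stronger (§3). We need no right unit law, no inverse law, and no equation relating connections to composition. One consequence is an analogue of Lack's theorem for Gray-categories (Corollary 3.3).

**Theorem B.** *Let $\mathcal A$ be cartesian closed, let $i_0,i_1:1\to I$ be any bipointed object, and put $C=I\times-$. The following are equivalent:*

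1. *(R), (U) and (K) hold.*
2. *(I) is a model structure, and $i_1:1\to I$ is a Hurewicz cofibration.*

*If an automorphism of $I$ exchanges its two points, the condition on $i_1$ can be omitted.*

Without a strict unit, one might still hope for a model structure with different fibrations and cofibrations, as happens for spaces. In general there is none.

**Theorem C.** *There is a locally small, topologically bicomplete category $\mathcal F$ such that:*

1. *some map has no factorization as a Hurewicz cofibration followed by a Hurewicz fibration;*
2. *no model structure on $\mathcal F$, enriched or not, has the homotopy equivalences as its weak equivalences.*

This answers the question of Barthel and Riehl negatively. The cylinder $[0,1]\otimes-$ on $\mathcal F$ has reversal, composition and all three connections. Among the hypotheses of Theorem A, only the equation $\underline{k_0}+k=k$ fails.

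## 2. Proof of Theorem A

A *weak composition* is an operation as in (U), required only to satisfy $\underline f+\underline f=\underline f$. Given (R) and a weak composition, homotopy is a congruence $\simeq$. Homotopy under or over a fixed map is also an equivalence relation.

Write $W$, $\mathrm{Fib}$ and $\mathrm{Cof}$ for the homotopy equivalences, Hurewicz fibrations and Hurewicz cofibrations. Define four more classes:

- $\mathcal T$ consists of the maps $q$ having a section $s$ and a homotopy $1\rightsquigarrow sq$ over $q$.
- $\mathcal S$ consists of the maps $j$ having a retraction $r$ and a homotopy $1\rightsquigarrow jr$ under $j$.
- $\mathcal L$ consists of the maps with the left lifting property against $\mathcal T$.
- $\mathcal R$ consists of the maps with the right lifting property against $\mathcal S$.

For $f:X\to Y$, let $Mf$ be the pushout of $i_1:X\to CX$ along $f$. A map out of $Mf$ is a pair $(k,g)$ with $k_1=gf$. We have $f=q_fj_f$, where $j_f$ is induced by $i_0$ and $q_f=(\underline f,1)$.

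Dually, $f=\rho_fn_f$ factors through an object $Nf$. It carries a map $\pi:Nf\to X$ and a universal homotopy $\gamma:\rho_f\rightsquigarrow f\pi$, with $\pi n_f=1$ and $\gamma\cdot n_f=\underline f$.

Unless stated otherwise, we assume (R), (U) and (K). The use of a strict unit in the first lemma follows [BG, W].

**Lemma 2.1.** *We have $\mathcal T\subset\mathrm{Fib}$, $j_f\in\mathcal L$ and $q_f\in\mathcal T$. The last assertion uses only (K). Dually, $\mathcal S\subset\mathrm{Cof}$, $\rho_f\in\mathcal R$ and $n_f\in\mathcal S$.*

*Proof.* Let $q\in\mathcal T$, with section $s$ and $H:1\rightsquigarrow sq$ over $q$. Given $(u,k)$ with $k_0=qu$, put
$$\tilde k=H\cdot u+sk.$$
Then $\tilde k_0=u$, $\tilde k_1=sk_1$ and $q\tilde k=\underline{qu}+k=k$. So $q\in\mathrm{Fib}$. If also $k_1=gf$, then $(\tilde k,sg)$ lifts $(k,g)$. So $j_f\in\mathcal L$.

The functor $C$ preserves the pushout $Mf$. Since $\Gamma_X$ is under $i_1$, it glues with the constant homotopy on $Y$. The result is a homotopy from $1_{Mf}$ to the composite $Mf\to Y\to Mf$. It is over $q_f$ because $\Gamma_X$ is over $p$. ∎

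Next comes a form of Dold's theorem [D]. It matters that either end of the cylinder is allowed.

**Lemma 2.2.** *Assume only (R), (K) and a weak composition. Fix $\epsilon\in\{0,1\}$. A homotopy equivalence with the right lifting property against all $i_\epsilon$ lies in $\mathcal T$. Dually, a homotopy equivalence with the left lifting property against all $e_\epsilon$ lies in $\mathcal S$.*

*Proof.* Let $q:E\to B$ be as in the first statement. We first prove:

$(*)$ If $h,k:CX\to E$ satisfy $h_0=k_0$ and $qh=qk$, then $h_1\simeq k_1$ over $q$.

Put $\omega=qh$, $\theta=\bar\iota+\iota:CX\to CX$ and $l=\bar h+k$. Then $\theta i_0=\theta i_1=i_1$. By naturality, $ql=\omega\theta$ and $p\theta=p$. Hence
$$D=\omega\Gamma_X\cdot\theta$$
is a homotopy of maps $CX\to B$ from $ql$ to $\omega i_1p$, under both $i_0$ and $i_1$.

Lift $D$ if $\epsilon=0$, or $\bar D$ if $\epsilon=1$, to a homotopy $G$ with $G_\epsilon=l$. Let $m:CX\to E$ be its other end. The three homotopies $G\cdot i_0$, $m$ and $G\cdot i_1$ are over $q$. Therefore, over $q$,
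$$h_1=li_0\simeq mi_0\simeq mi_1\simeq li_1=k_1.$$

Now let $g$ be a homotopy inverse of $q$. Lifting a suitably oriented homotopy between $qg$ and $1$ gives $s\simeq g$ with $qs=1$. Choose $H:sq\rightsquigarrow1$. Applying $(*)$ to $h=sqH$ and $k=H$ gives $sq\simeq1$ over $q$. ∎

Condition (K) concerns only the end $1$. We can now recover the other end.

**Lemma 2.3.** *We have $i_0\in\mathcal S$ and $e_0\in\mathcal T$. Moreover,*
$$\mathcal R\subset\mathrm{Fib},\qquad\mathcal L\subset\mathrm{Cof},\qquad\mathrm{Fib}\cap W=\mathcal T,\qquad\mathrm{Cof}\cap W=\mathcal S.$$

*Proof.* By (K), $p$ is a homotopy equivalence, and hence so is $i_0$. Also by (K), each $e_1$ lies in $\mathcal T$. So $i_0$ lifts against each $e_1$, by Lemma 2.1. Lemma 2.2 with $\epsilon=1$ gives $i_0\in\mathcal S$. Dually, $e_0\in\mathcal T$. The two inclusions follow. The equalities follow from Lemma 2.1 and from Lemma 2.2 with $\epsilon=0$. ∎

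**Lemma 2.4.** *The normally cloven fibrations are exactly $\mathcal R$, and the normally cloven cofibrations are exactly $\mathcal L$. The inclusions into $\mathcal R$ and $\mathcal L$ use only (R).*

*Proof.* By duality it suffices to treat fibrations. Let $q:E\to B$ be normally cloven. Let $j\in\mathcal S$, with retraction $r$ and $H:jr\rightsquigarrow1$ under $j$. Given $qu=wj$, put $\ell=\lambda(ur,wH)_1$. Then $q\ell=w$ and $\ell j=\lambda(u,\underline{qu})_1=u$. So $q\in\mathcal R$.

For the converse we pass to undercategories. The category $A/\mathcal A$ has the cylinder $C_AX=CX\sqcup_{CA}A$. Its right adjoint sends $A\to Y$ to $A\to Y\to PY$, and its homotopies are the homotopies under $A$. It therefore inherits (R) and (U).

It also inherits (K). The homotopy $\Gamma^Y$ is under $A$ because it is under $c$. The homotopy $\Gamma_X$ descends to $C_AX$ because it restricts on $CA$ to $\Gamma_A$, which is over $p$. Lemma 2.3, applied in $A/\mathcal A$, now shows that $i_0:X\to C_AX$ lies in $\mathcal S$.

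Let $q\in\mathcal R$. The pullback $Q=E\times_BPB$ along $e_0$ carries a universal pair $(u,k)$ with $k_0=qu$. Let $n:E\to Q$ classify $(1,\underline q)$. Since $k$ is under $n$, it defines a map $C_EQ\to B$. Lifting $i_0:Q\to C_EQ$ against $q$ gives $\lambda:CQ\to E$ with
$$\lambda_0=u,\qquad q\lambda=k,\qquad\lambda\cdot n=\underline{1_E}.$$
To the pair classified by $x:X\to Q$, assign the lift $\lambda\cdot x$. These lifts make $q$ normally cloven. ∎

**Proof of Theorem A.** By duality and Lemma 2.4, it suffices to show that $(\mathcal L,\mathrm{Fib},W)$ is a model structure.

The class $W$ consists of the maps inverted in $\mathcal A/{\simeq}$. So it satisfies two-out-of-three and is closed under retracts. The other two classes are defined by lifting properties, so they too are closed under retracts.

Since $\mathrm{Fib}\cap W=\mathcal T$, one lifting axiom holds by definition, and $f=q_fj_f$ is one of the required factorizations. For the other, we combine the two constructions, as in [L1, W]. With $n=n_f$, write
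$$f=(\rho_fq_n)\,j_n.$$
Here $j_n\in\mathcal L\cap W$, and $\rho_fq_n\in\mathrm{Fib}$ by Lemmas 2.1 and 2.3.

It remains to lift $j\in\mathcal L\cap W$ against $f\in\mathrm{Fib}$. By Lemma 2.3, $j\in\mathcal S$. So $j$ lifts against both $q_n\in\mathcal T$ and $\rho_f\in\mathcal R$. It therefore suffices to show that $f$ is a retract of $\rho_fq_n$.

Lift $\bar\gamma:f\pi\rightsquigarrow\rho_f$ through $f$ to a homotopy $\lambda$ with $\lambda_0=\pi$. The pair $(\lambda\cdot n,\lambda_1)$ defines a map $r:Mn\to X$ satisfying
$$rj_n=1,\qquad fr=(\underline f,\rho_f)=\rho_fq_n.$$
This is the required retraction. ∎

## 3. Theorem A strictly extends Williamson's theorem

By a *connection* we mean a natural homotopy $\Gamma_X$ as in (K) that also satisfies $\Gamma_X\cdot i_0=\iota$. For $[0,1]$, the maximum function is an example.

**Lemma 3.1.** *A connection implies (K).*

*Proof.* Let $\varepsilon:CPY\to Y$ be the counit, and let $\Gamma^Y:CPY\to PY$ be adjoint to $\varepsilon\Gamma_{PY}$. Its ends are adjoint to $\varepsilon\Gamma_{PY}\cdot i_0=\varepsilon$ and $\varepsilon\Gamma_{PY}\cdot i_1=e_1p$. So they are $1$ and $ce_1$. Next, $e_1\Gamma^Y=\varepsilon i_1p=e_1p$ is constant. Finally, $\Gamma^Y\cdot c$ is adjoint to $\varepsilon\,Cc\,\Gamma_Y=p\Gamma_Y=\underline p$, so it equals $\underline c$. ∎

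**Proposition 3.2.** *The hypotheses of either of Williamson's two model structure theorems imply (R), (U) and (K). They also imply that $\bar h+h$ is constant for every $h$.*

*Proof.* His two sets of hypotheses are dual, so consider the one in which the cylinder has all three connections. His involution and subdivision give (R) and (U). His $\Gamma_{lr}$ is a natural homotopy $i_0p\rightsquigarrow1_{CX}$ over $p$, and
$$\Gamma_{lr}\cdot i_0=\underline{i_0},\qquad\Gamma_{lr}\cdot i_1=\iota,\qquad\Gamma_{ur}\cdot i_1=\bar\iota.$$
Compatibility of the right connections with subdivision says that $\Gamma_{ur}+\Gamma_{lr}$ is constant. Whiskering with $i_1$ gives $\bar\iota+\iota=\underline{i_1}$. By naturality, every $\bar h+h$ is constant.

Now $\Gamma=\overline{\Gamma_{lr}}+\iota\cdot p$ is a natural homotopy $1\rightsquigarrow i_1p$ over $p$. It satisfies $\Gamma\cdot i_0=\underline{i_0}+\iota=\iota$ and $\Gamma\cdot i_1=\bar\iota+\iota=\underline{i_1}$. So it is a connection. ∎

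Let $\mathbb E$ be the 2-category freely generated by an adjoint equivalence [L2]. Its underlying category is free on $u:0\to1$ and $w:1\to0$, and there is exactly one 2-cell between any two parallel 1-cells.

**Corollary 3.3.** *Let $\mathcal K$ be a Gray-category with tensors and cotensors by $\mathbb E$, whose underlying category has finite limits and colimits. For $C=\mathbb E\otimes-$, both (I) and (II) are model structures. Their weak equivalences are the internal biequivalences.*

*For $\mathcal K=\mathbf{2Cat}$ with the Gray tensor product, no choice of structure on this cylinder satisfies Williamson's hypotheses.*

*Proof.* Homotopies are adjoint equivalences in the hom-2-categories. Reversing and composing them gives (R) and (U). Every equivalence is part of an adjoint equivalence, which identifies $W$.

A 2-functor into $\mathbb E$ is the same as a functor between the underlying categories. The underlying category of a Gray tensor product is the funny tensor product of the underlying categories [BoG]. For $\mathbb E\otimes\mathbb E$ it is therefore free on the arrows $x\otimes a$ and $a\otimes x$, where $x\in\{u,w\}$ and $a\in\{0,1\}$. Send these arrows to $x$ when $a=0$, and to the identity of $1$ when $a=1$. This defines a connection, so Theorem A applies.

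In $\mathbf{2Cat}$, any natural composition of homotopies with source the terminal 2-category is induced by a map $\sigma:\mathbb E\to\mathbb E\sqcup_1\mathbb E$. The 1-cell $\sigma(u)$ joins the two outer objects, so it passes through the middle one. Thus $(\bar\iota+\iota)(u):1\to1$ factors through $0$, and is not an identity. By Proposition 3.2, Williamson's hypotheses fail. ∎

## 4. Proof of Theorem B

Assume 1. Then (I) is a model structure by Theorem A, and $i_1\in\mathcal S\subset\mathrm{Cof}$.

Assume 2. We use element notation for maps in $\mathcal A$. Any map $\mu:I\times I\to I$ with
$$\mu(0,x)=x,\qquad\mu(1,x)=\mu(t,1)=1\tag{4.1}$$
gives (K): take $\Gamma_X=\mu\times X$ and $\Gamma^Y(t,\gamma)=\gamma(\mu(t,-))$.

*Reversal and weak composition.* Suppose $Z\to1$ lies in $W$, and let $z,z'$ be points of $Z$. By two-out-of-three, $z\in W$. So there is a homotopy from the constant map at $z$ to $1_Z$. Evaluating it at $z'$ gives a path $I\to Z$ from $z$ to $z'$.

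The map $i_0:1\to I$ lifts against all fibrations, so it is a trivial cofibration. Let $V=M(i_0)$, which is two copies of $I$ joined end to start. The inclusion of the first copy is a pushout of $i_0$. Hence $I\to1$ and $V\to1$ lie in $W$. We obtain a path in $I$ from $1$ to $0$, and a path in $V$ from its start to its end. These give (R) and a weak composition.

*Condition (K).* Factor $1\sqcup1\to1$ as a cofibration $(j_0,j_1):1\sqcup1\to J$ followed by a weak equivalence. Choose a path $b$ from $j_0$ to $j_1$. The homotopy extension property gives $m:I\times J\to I$ with
$$m(0,y)=0,\qquad m(x,j_0)=0,\qquad m(x,j_1)=x.$$
The map $(t,x)\mapsto m(x,b(t))$ satisfies (4.1) with $0$ and $1$ interchanged. So Lemma 2.2 applies to the cylinder with its ends interchanged. By (R), this interchange does not alter $W$ or $\mathcal S$.

Since $i_1:1\to I$ is a Hurewicz cofibration and a homotopy equivalence, that lemma gives $i_1\in\mathcal S$. Its deformation is a map satisfying (4.1).

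*The strict unit.* The map $q=q_{i_0}:V\to I$ collapses the first copy of $I$. By the part of Lemma 2.1 that uses only (K), there is $H:1\rightsquigarrow sq$ over $q$, where $s$ includes the second copy. By the part of Lemma 2.4 that uses only (R), $q$ lifts against all normally cloven cofibrations. So $q$ is a trivial fibration of (I), and in particular a Hurewicz fibration.

Lift the identity path of $I$ to a path $\sigma'$ beginning at the start of $V$. Put
$$\sigma(t)=H(t,\sigma'(t)).$$
Then $\sigma$ runs from the start of $V$ to its end $s(1)$, and $q\sigma=1$. The composition induced by $\sigma$ satisfies (U).

Finally, whenever (I) is a model structure, $i_0$ is a cofibration of (I), hence a Hurewicz cofibration. An automorphism exchanging the two points transfers this property to $i_1$. ∎

## 5. The category $\mathcal F$

We adjoin limits and colimits freely over a base category. The construction is modelled on Whitman's description of free lattices [Wh] and on Joyal's free bicompletions [J]. In both, a map from a limit to a colimit must factor through a projection or an injection. Here we must also control the topology on the space of such maps.

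"Space" means compactly generated weak Hausdorff space. We use the following standard facts [St].

- Spaces form a complete, cocomplete, cartesian closed category.
- The image of a map of spaces, with the quotient topology, is a space.
- The product of a quotient map with an identity is a quotient map.
- Points are closed, and a convergent sequence together with its limit is closed.

### The base

Let $\mathbb T=\mathbb R/\mathbb Z$. Let $\mathcal B$ be the category of abelian group objects in spaces whose continuous characters into $\mathbb T$ separate points. It is additive, and it is enriched by the spaces $\mathcal B(A,B)$ of continuous homomorphisms. It contains $\mathbb R$, $\mathbb T$ and all discrete abelian groups.

Limits and cotensors $B^K$ in $\mathcal B$ are computed in spaces. Monomorphisms are injective, so $\mathcal B$ is well-powered, and $\mathbb T$ is a cogenerator. By the special adjoint functor theorem [M, V.8], every limit-preserving functor $\mathcal B\to\mathbf{Set}$ is representable. This gives colimits and tensors. Their universal properties are enriched, as one sees by mapping into cotensors. Thus $\mathcal B$ is topologically bicomplete.

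A *family* of maps $A\to B$ is a continuous map from a space to $\mathcal B(A,B)$. The composite of two families is indexed by the product of their index spaces.

### Objects

We define *terms* by well-founded recursion. A term $T$ consists of:

- an object $|T|$ of $\mathcal B$;
- a type, either $\vee$ or $\wedge$;
- a set-indexed, possibly empty, collection of previously constructed terms $T_a$;
- for each $a$, a family $g_a$ indexed by a space $K_a$, consisting of maps $|T_a|\to|T|$ for type $\vee$, and of maps $|T|\to|T_a|$ for type $\wedge$.

Its rank is $\operatorname{rk}T=\sup_a(\operatorname{rk}T_a+1)$. Inductions on several terms use the natural (Hessenberg) sum of their ranks.

### Morphisms

We inductively define a space $[S,T]$ with a continuous injection into $\mathcal B(|S|,|T|)$. A family is *admissible* if it factors continuously through $[S,T]$. Indices $a$ refer to $S$, and indices $b$ to $T$.

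1. If $S$ has type $\vee$, then $u$ is admissible exactly when every $ug_a$ is admissible from $S_a$ to $T$. Explicitly, $[S,T]$ is the pullback of
$$\mathcal B(|S|,|T|)\longrightarrow\prod_a\mathcal B(|S_a|,|T|)^{K_a}\longleftarrow\prod_a[S_a,T]^{K_a}.$$
2. If both terms have type $\wedge$, then $u$ is admissible exactly when every $g_bu$ is admissible from $S$ to $T_b$. The space $[S,T]$ is the analogous pullback.
3. If $S$ has type $\wedge$ and $T$ has type $\vee$, then $[S,T]$ is the image, **with the quotient topology**, of the composition map
$$\Big(\coprod_a[S_a,T]\times K_a\Big)\sqcup\Big(\coprod_bK_b\times[S,T_b]\Big)\longrightarrow\mathcal B(|S|,|T|).\tag{5.1}$$

**Lemma 5.1.** *The following rules hold for all terms.*

- *(a) If $S$ has type $\vee$, then $u$ is admissible if and only if all $ug_a$ are.*
- *(a′) If $T$ has type $\wedge$, then $u$ is admissible if and only if all $g_bu$ are.*
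- *(b) If $T$ has type $\vee$ and $u$ is admissible from $S$ to $T_b$, then $g_bu$ is admissible.*
- *(b′) If $S$ has type $\wedge$ and $u$ is admissible from $S_a$ to $T$, then $ug_a$ is admissible.*

*Proof.* Rule (a) is the definition. So is (a′) when $S$ has type $\wedge$. When $S$ has type $\vee$, induction and (a) show that both sides of (a′) say that all $g_bug_a$ are admissible.

Rule (b) follows from (5.1) when $S$ has type $\wedge$. Otherwise each $ug_a$ is admissible by (a), so each $g_bug_a$ is admissible by induction, and (a) applies again. Rule (b′) is proved dually, using (a′). ∎

**Proposition 5.2.** *Terms and the spaces $[S,T]$ form a topologically bicomplete category $\mathcal F$. The faithful functor $|-|:\mathcal F\to\mathcal B$ preserves limits, colimits, tensors and cotensors.*

*Proof.* *Identities.* If $T$ has type $\vee$, then each $g_a=g_a1_{T_a}$ is admissible by induction and (b). So $1_T$ is admissible by (a). Type $\wedge$ is dual. In particular, all the families $g_a$ are admissible.

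*Composition.* Let $u$ and $v$ be admissible families from $R$ to $S$ and from $S$ to $T$. We show by induction that $vu$ is admissible. This also proves that composition is continuous.

If $R$ has type $\vee$, use (a) and induction. If $T$ has type $\wedge$, use (a′) and induction. So suppose that $R$ has type $\wedge$ and $T$ has type $\vee$.

Suppose first that $S$ has type $\vee$. It suffices to treat the universal family $u$ indexed by $[R,S]$. The quotient map defining $[R,S]$ remains a quotient map after taking a product with the index space of $v$. So it suffices to treat its summands, which are of two kinds.

- If $u=u'g_a$, with $u'$ admissible from $R_a$ to $S$, then $vu'$ is admissible by induction. Apply (b′).
- If $u=g_bu'$, with $u'$ admissible from $R$ to $S_b$, then $vg_b$ is admissible by (a). So $(vg_b)u'$ is admissible by induction.

If $S$ has type $\wedge$, argue dually by decomposing $v$.

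*Limits and colimits.* Given a small diagram $(T_a)$, take the $\wedge$-term on $\lim|T_a|$ whose $g_a$ are the projections. Given a term $T$ and a space $K$, take the $\wedge$-term on $|T|^K$ with the single $K$-indexed family of evaluations into $T$. By (a′), these are the enriched limit and the cotensor. Colimits and tensors are dual, using (a). ∎

For the cylinder $C=[0,1]\otimes-$, a homotopy in $\mathcal F$ is a path in a hom-space. The quotient topology in (5.1) has the following consequence.

**Lemma 5.3.** *Let $\phi:A\sqcup B\to Z$ be a quotient map of spaces, and let $u_n\to u$ in $Z$. If no $u_n$ lies in $\phi(A)$, then $u\in\phi(B)$.*

*Proof.* Suppose not. Then $u\in\phi(A)$, so $u$ does not belong to $\Lambda=\{u_n:n\in\mathbb N\}$. The set
$$\phi^{-1}(\Lambda)=B\cap\phi^{-1}(\Lambda\cup\{u\})$$
is closed. Hence $\Lambda$ is closed, which contradicts $u_n\to u$. ∎

## 6. Proof of Theorem C

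### 6.1. A map that cannot be factored

Call a term $N$ *large* if $\mathbb R$ is a retract of $|N|$ in $\mathcal B$. Scalar multiplication on $\mathbb R$ then gives a homotopy between distinct endomorphisms of $|N|$. Hence $i_0\ne i_1:N\to CN$ and $e_0\ne e_1:PN\to N$.

Consider the following properties of maps $q$ and $j$.

**(F)** For every large $N$, there are a map $\rho:N'\to N$ and a nonconstant path of sections of $\rho$, starting at a map $\alpha$ with the left lifting property against $q$.

**(F′)** For every large $M$, there are a map $\sigma:M\to M'$ and a nonconstant path of retractions of $\sigma$, starting at a map $\alpha$ with the right lifting property against $j$.

In either case, the set of times at which the path equals $\alpha$ is closed, nonempty and proper, so it is not open. We can therefore choose points $b_n\ne\alpha$ on the path with $b_n\to\alpha$.

Let $X$ be the $\vee$-term and $Y$ the $\wedge$-term with empty collections and
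$$|X|=\mathbb R\oplus\mathbb Z^{(\mathbb N)},\qquad|Y|=\mathbb R\oplus\mathbb T^{\mathbb N}.$$
Here $\mathbb Z^{(\Lambda)}$ denotes the discrete free abelian group with basis $(\delta_\lambda)_{\lambda\in\Lambda}$. By Lemma 5.1, every map of $\mathcal B$ out of $|X|$ or into $|Y|$ is admissible. Define $f:X\to Y$ by $f(t,z)=(t,0)$.

**Proposition 6.1.** *There is no factorization $X\xrightarrow{j}E\xrightarrow{q}Y$ of $f$ in which $j$ satisfies (F′) and $q$ satisfies (F).*

*Proof.* Suppose there is. Then $E$ is large, and in particular $|E|\ne0$. Choose a term $T$ of least rank of which $E$ is a retract, with maps $s:E\to T$ and $r:T\to E$ satisfying $rs=1$. We show that $E$ is a retract of some $T_a$, contradicting minimality.

*Case 1: $T$ has type $\vee$.* Let $N=E\times E$ be the $\wedge$-term with projections $\pi_1,\pi_2$. Take $\rho$ and $b_n\to\alpha$ from (F), and put $\beta_n=b_n-\alpha$ in $\mathcal B$.

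Each $\beta_n$ is nonzero on $\ker\pi_1$ or on $\ker\pi_2$. After passing to a subsequence and possibly exchanging the indices, there are $x_n\in\ker\pi_1$ with $\beta_nx_n\ne0$. Choose characters $\chi_n$ of $|N'|$ with $\chi_n\beta_nx_n\ne0$, and let $\chi=(0,(\chi_n)_n):|N'|\to|Y|$. Define
$$w=q\pi_1\rho+\chi(1-\alpha\rho):N'\to Y.$$
This is admissible because its target is $Y$. It satisfies $w\alpha=q\pi_1$. So there is $\ell:N'\to E$ with $\ell\alpha=\pi_1$ and $q\ell=w$.

The maps $u_n=s\ell b_n$ converge to $s\pi_1$ in $[N,T]$, and
$$qru_n=wb_n=q\pi_1+\chi\beta_n.$$
Thus $u_nx_n\ne0$, so $u_n$ does not factor through $\pi_1$. The limit $s\pi_1$ is nonzero at some point of $\ker\pi_2$. Hence, for large $n$, the map $u_n$ does not factor through $\pi_2$ either.

Apply Lemma 5.3 to (5.1). It shows that $s\pi_1$ factors in $\mathcal F$ through some $T_a$. Composing with $r$ and the diagonal $E\to N$, we see that $1_E$ factors through $T_a$.

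*Case 2: $T$ has type $\wedge$.* Let $M=E\sqcup E$ be the $\vee$-term with injections $\kappa_1,\kappa_2$, so that $|M|=|E|\oplus|E|$. Take $\sigma$ and $b_n\to\alpha$ from (F′), and put $\beta_n=b_n-\alpha$.

The images of $\kappa_1$ and $\kappa_2$ meet only in $0$. After passing to a subsequence and possibly exchanging the indices, there are $x_n\in|M'|$ with $\beta_nx_n\notin\operatorname{im}\kappa_1$. Let $x:|X|\to|M'|$ vanish on $\mathbb R$ and send $\delta_n$ to $x_n$. Define
$$w=\sigma\kappa_1j+(1-\sigma\alpha)x:X\to M'.$$
This is admissible because its source is $X$. It satisfies $\alpha w=\kappa_1j$. So there is $\ell:E\to M'$ with $\alpha\ell=\kappa_1$ and $\ell j=w$.

The maps $u_n=b_n\ell r$ converge to $\kappa_1r$ in $[T,M]$, and
$$u_nsj=b_nw=\kappa_1j+\beta_nx.$$
Evaluating at $\delta_n$ shows that $u_n$ does not factor through $\kappa_1$. The limit $\kappa_1r$ takes a value outside the closed subgroup $\operatorname{im}\kappa_2$. Hence, for large $n$, the map $u_n$ does not factor through $\kappa_2$ either.

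By Lemma 5.3, $\kappa_1r$ factors in $\mathcal F$ through some $T_a$. Composing with $s$ and the fold map $M\to E$, we see that $1_E$ factors through $T_a$. ∎

A Hurewicz fibration satisfies (F), using the sections $i_t$ of $p:CN\to N$. A Hurewicz cofibration satisfies (F′), using the retractions $e_t$ of $c:M\to PM$. **This proves Theorem C(1).**

### 6.2. Arbitrary model structures

To handle arbitrary fibrations and cofibrations, we first show how to prevent chosen elements from moving under homotopies.

Let $D$ be the $\vee$-term on $\mathbb Z$ with empty collection. Maps $D\to B$ are then the elements of $|B|$. Let $G$ be the $\wedge$-term on $\mathbb Z^2$ whose only structure map is $\mathrm{pr}_1:G\to D$.

Given a term $B$ and elements $(b_\lambda)_{\lambda\in\Lambda}$ of $|B|$, let $B'$ be the $\vee$-term on $|B|\oplus\mathbb Z^{(\Lambda)}$ whose structure maps are the inclusion $\kappa:B\to B'$ and the maps
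$$g_\lambda:G\to B',\qquad g_\lambda(m,n)=(mb_\lambda,n\delta_\lambda).$$
The projection $\rho:B'\to B$ is admissible, since $\rho\kappa=1$ and $\rho g_\lambda=b_\lambda\mathrm{pr}_1$. Note that $g_\lambda(1,0)=\kappa b_\lambda$.

**Lemma 6.2.** *Every path $u_t$ in $[G,B']$ starting at $g_\lambda$ is constant.*

*Proof.* The second component of $u_t(0,1)$ lies in a discrete group, so it is always $\delta_\lambda$. By (5.1), each $u_t$ factors through $\mathrm{pr}_1$, through $\kappa$, or through some $g_\mu$. The value $\delta_\lambda$ excludes every possibility except $g_\lambda$.

There are only countably many endomorphisms of $\mathbb Z^2$, so the path takes countably many values. For each $z\in\mathbb Z^2$ and each character $\chi$, the path $\chi u_t(z)$ in $\mathbb T$ has countable image, and is therefore constant. Since characters separate points, $u_t$ is constant. ∎

**Lemma 6.3.** *In $\mathcal F$, a map all of whose pullbacks are homotopy equivalences lies in $\mathcal T$. A map all of whose pushouts are homotopy equivalences lies in $\mathcal S$.*

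*Proof.* Let $q:E\to B$ be a map of the first kind. Form $B'$ using all elements of $|B|$. Let $E'=E\times_BB'$, with projections $\rho':E'\to E$ and $q':E'\to B'$, and put $\kappa'=(1,\kappa q):E\to E'$.

Let $s'$ be a homotopy inverse of $q'$. Since $q's'\simeq1$, Lemma 6.2 gives $q's'g_b=g_b$ for every $b$. Hence $q's'\kappa=\kappa$. Therefore $s=\rho's'\kappa$ is a section of $q$.

Choose $H:1\rightsquigarrow s'q'$. For $e\in|E|$, the map $g=(e\,\mathrm{pr}_1,g_{qe}):G\to E'$ sends $(1,0)$ to $\kappa'e$. The path $q'H_tg$ starts at $g_{qe}$, so it is constant. Thus $q'H_t\kappa'$ is constant. Since $q\rho'=\rho q'$, the path $\rho'H_t\kappa'$ is a homotopy $1\rightsquigarrow sq$ over $q$.

Now let $j:A\to B$ be a map of the second kind. Form $A'$ using the elements $(a)_{a\in|A|}$, and $B'$ using $(ja)_{a\in|A|}$. The map $j'=j\oplus1:A'\to B'$ is the pushout of $j$ along $\kappa$ in $\mathcal B$. By Lemma 5.1(a), it is also the pushout in $\mathcal F$.

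Let $r'$ be a homotopy inverse of $j'$. As before, Lemma 6.2 gives $r'j'\kappa=\kappa$. So $r=\rho r'\kappa$ is a retraction of $j$. For $H:1\rightsquigarrow j'r'$, the same lemma shows that $H_t\kappa j$ is constant. Hence $\rho H_t\kappa$ is a homotopy $1\rightsquigarrow jr$ under $j$. ∎

**Proof of Theorem C(2).** Suppose that $\mathcal F$ has a model structure whose weak equivalences are the homotopy equivalences. By Lemma 6.3, its trivial fibrations lie in $\mathcal T$ and its trivial cofibrations lie in $\mathcal S$.

Let $N$ be large. Factor $i_0:N\to CN$ as a cofibration $\alpha$ followed by a trivial fibration $\tau$. By two-out-of-three, $\alpha$ is a trivial cofibration. Choose a section $s$ of $\tau$ and $H:1\rightsquigarrow s\tau$ over $\tau$. The path $H_t\alpha$, followed by the path $si_t$, consists of sections of $p\tau$ and starts at $\alpha$. It is nonconstant because $si_0\ne si_1$. So every fibration satisfies (F).

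Dually, let $M$ be large. Factor $e_0:PM\to M$ as a trivial cofibration $\tau$ followed by a fibration $\alpha$, which is then trivial. Choose a retraction $r$ of $\tau$ and $H:1\rightsquigarrow\tau r$ under $\tau$. The path $\alpha H_t$, followed by $e_tr$, is a nonconstant path of retractions of $\tau c$ starting at $\alpha$. So every cofibration satisfies (F′).

Factoring $f$ as a cofibration followed by a fibration now contradicts Proposition 6.1. ∎
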